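\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}} \def\e{{\rm e}} \def\eps{\varepsilon}
\def\Prob{{\rm Prob}} \def\cM{{\cal M}}

\begin{document}

\title{Generalized persistence exponents in a random medium:
exact results for traps and barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponents $\theta(x)$, which govern the probability that the mean
magnetization of a spin stays above a level $x$, are known exactly when
the intervals between flips are independent and attracted by a L\'evy
law. We obtain them for a spin driven by a random walker among quenched,
broadly distributed traps and barriers, where this hypothesis fails in
almost every sample. The exponents are sample independent, and are given
by an explicit two-parameter formula. For barriers alone $\theta(x)$ is
an incomplete beta function. For traps alone we prove that the
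disorder-averaged persistence probability decays with a strictly smaller
exponent.
\end{abstract}

\maketitle

In many coarsening systems the probability that a spin $\sigma(t)=\pm1$
has not flipped up to time $t$ falls off as $t^{-\theta}$, with a
nontrivial exponent \cite{dbg,review}. Dornic and Godr\`eche \cite{dg}
embedded $\theta$ in a continuous family $\theta(x)$, by requiring only
that the mean magnetization $M_t=t^{-1}\int_0^t\d u\,\sigma(u)$ remain
above a level $x$. Baldassarri, Bouchaud, Dornic and Godr\`eche
\cite{bbdg} solved this problem for independent L\'evy intervals between
flips. They found $\theta(x)=\theta[1-P(x)]$, where $P(x)$ is the
limiting probability that $M_t\ge x$. Results of the same type were later
proved for additive functionals of Brownian motion \cite{ik} and of skew
Bessel processes \cite{profeta}. The most general one we know, due to
Berger, B\'ethencourt and Tardif \cite{bbt}, gives sharp asymptotics for a
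large class of one-dimensional Markov processes. In all these works the
probability of lying above the level after many excursions has a limit.
In random media, occupation times have been studied for the Sinai model
\cite{mc} and for a confined trap model \cite{bb}. The averaged
persistence of additive functionals of Sinai's walk is known to decay as
a power of $\ln t$ \cite{devulder}.

Here we compute the whole family $\theta(x)$ for a chain with quenched
traps and barriers. In a given sample the probability just mentioned has
no limit, and $M_t$ has no limit law. We show that the relation of
Ref.~\cite{bbdg} nevertheless holds in almost every sample, provided
$P(x)$ is understood as an average. We also show that it breaks down for
the disorder-averaged process, whose intervals are correlated. The effect
of such correlations was left open in Ref.~\cite{bbdg}.

The model is as follows. Each site $i$ of the chain carries a trapping
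time $m_i>0$, and each bond $(i,i+1)$ a resistance $r_i>0$. A walker hops
from $i$ to $i+1$ at rate $1/(m_ir_i)$, and to $i-1$ at rate
$1/(m_ir_{i-1})$. The $m_i$ and the $r_i$ are two independent sequences
of independent, identically distributed variables, with
\begin{equation}
1-\langle\e^{-sm}\rangle\simeq c_1s^\alpha,\quad
1-\langle\e^{-sr}\rangle\simeq c_2s^\beta\quad(s\to0),
\label{tails}
\end{equation}
where $0<\alpha,\beta\le1$. An index equal to 1 means a finite mean.
Constant $r$ gives the one-dimensional trap model \cite{trap,fin},
constant $m$ the random barrier model \cite{abso}, and the general case
was considered in Ref.~\cite{kk}. The walker starts at $i=1$. The spin is
$+1$ when the walker is at $i\ge1$, and $-1$ otherwise. We set
\[
\delta=\alpha+\beta,\qquad \theta=\frac{\alpha}{\alpha+\beta},\qquad
\omega=\frac{1-x}{1+x},
\]
and assume $-1<x<1$ throughout. The symbols $P(\cdots)$ and $E$ refer to
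a fixed sample, while $\Prob$ and $\langle\cdots\rangle$ include the
disorder. With $t_n$ the time of the $n$th flip, define
$P(t,x)=P(M_t\ge x)$ and
\begin{align*}
R(t,x)&=P(M_{t'}\ge x,\ \forall t'\le t),\\
R(n,x)&=P(M_{t_{n'}}\ge x,\ \forall n'\le n).
\end{align*}

We find that, for almost every sample and for all $x$,
\begin{gather}
R(n,x)=n^{-\phi(x)+o(1)},\quad R(t,x)=t^{-\theta(x)+o(1)},
\label{decay}\\
\theta(x)=\theta\,\phi(x)=\theta\,[1-P(x)],
\label{relation}
\end{gather}
where $P(x)$ is equally a disorder average or a logarithmic time average
within the sample:
\begin{equation}
P(x)=\lim_{t\to\infty}\langle P(t,x)\rangle
=\lim_{t\to\infty}\frac1{\ln t}\int_1^t\frac{\d t'}{t'}P(t',x).
\label{averages}
\end{equation}
Explicitly,
\begin{equation}
\theta(x)=\frac\theta2-\frac\theta\pi\int_0^\infty\frac{\d q}{q}\,
\chi(q)\sin(q\theta\ln\omega),
\label{general}
\end{equation}
with
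\begin{gather}
\chi(q)=\frac{\sinh\pi\theta q}{\theta\sinh\pi q}\,
\e^{-2\int_0^\infty(1-\cos qu)(\nu_\alpha+\nu_\beta)\,\d u/u},
\label{chi}\\
\nu_a(u)=\frac{\e^{-\delta u}-\e^{-(1+a)u}}
{(1-\e^{-u})(1-\e^{-\delta u})}.
\nonumber
\end{gather}
For barriers alone ($\alpha=1$) this reduces to
\begin{equation}
\theta(x)=\frac{\theta\,\Gamma(\theta+\frac12)}{\sqrt\pi\,\Gamma(\theta)}
\int_{-1}^x\d y\,(1-y^2)^{\theta-1}.
\label{barriers}
\end{equation}
For traps alone ($\beta=1$, $\alpha<1$) it reduces to
\begin{equation}
\theta(x)=\frac{\theta}{\pi\alpha}
\left\langle\arg\left[(1-B)\,\omega^\alpha+B\,\e^{i\pi\alpha}\right]
\right\rangle_B,
\label{traps}
\end{equation}
where $B\in(0,1)$ has a density proportional to $[B(1-B)]^{-\theta}$.

The first part of the proof involves no disorder. Consider any spin with
$\sigma(0)=1$ whose intervals are independent. Let $\hat p_+(s)$ and
$\hat p_-(s)$ be the Laplace transforms of the positive and of the
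negative intervals, and put
\[
g_\pm(s)=s^{-\theta}[1-\hat p_\pm(s)].
\]
We denote the logarithmic average of a function of $\eps$ by
$\overline h=\lim_{\Lambda\to\infty}\Lambda^{-1}
\int_0^\Lambda\d\ell\,h(\e^{-\ell})$. Suppose that there is a pair of
positive finite random variables $(W_+,W_-)$ such that
\begin{equation}
\overline{F\big(g_+(\lambda_+\eps),g_-(\lambda_-\eps)\big)}
=\langle F(W_+,W_-)\rangle
\label{criterion}
\end{equation}
for all bounded continuous $F$ and all rational $\lambda_\pm>0$. Given
$W_\pm$, let $U$ and $V$ be independent positive L\'evy variables with
Laplace transforms $\exp(-W_+\lambda^\theta)$ and
$\exp(-W_-\lambda^\theta)$. Define
\begin{equation}
P(x)=\Prob(V/U\le\omega).
\label{mixture}
\end{equation}
This is a mixture of Lamperti laws \cite{lamperti}. It is continuous in
$x$, and $0<P(x)<1$. We now show that (\ref{criterion}) alone implies
(\ref{decay}), (\ref{relation}) and the second form of (\ref{averages}).
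The model of Ref.~\cite{bbdg} is the special case of constant $W_\pm$.

Let $U_k$ and $V_k$ be the total lengths of the first $k$ positive and
the first $k$ negative intervals, and let $\rho_k=P(V_k>\omega U_k)$.
Take $k=\lfloor\eps^{-\theta}\rfloor$. The Laplace transform of
$(\eps U_k,\eps V_k)$ is
\[
\hat p_+(\lambda_+\eps)^k\,\hat p_-(\lambda_-\eps)^k
=\exp(-\lambda_+^\theta g_+-\lambda_-^\theta g_-)+o(1),
\]
uniformly for bounded $g_\pm=g_\pm(\lambda_\pm\eps)$. By
(\ref{criterion}), its logarithmic average is the Laplace transform of
$(U,V)$. The continuity theorem then gives
\begin{equation}
\frac1{\ln n}\sum_{k\le n}\frac{\rho_k}{k}\longrightarrow
1-P(x)\equiv\phi .
\label{logspitzer}
\end{equation}

At fixed time, let $T_t^\pm$ be the time spent in each state. Summing
over the number of flips \cite{gl} gives, with
$\hat p_\pm=\hat p_\pm(\lambda_\pm\eps)$,
\begin{align}
\int_0^\infty\!\d t\,&E\,\e^{-\eps(\lambda_+T^+_{t/\eps}
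+\lambda_-T^-_{t/\eps})}\nonumber\\
&=\frac{(1-\hat p_+)/\lambda_++\hat p_+(1-\hat p_-)/\lambda_-}
{1-\hat p_+\hat p_-}\nonumber\\
&=\frac{\lambda_+^{\theta-1}g_++\lambda_-^{\theta-1}g_-}
{\lambda_+^{\theta}g_++\lambda_-^{\theta}g_-}+o(1).
\label{double}
\end{align}
Given $W_\pm$, the mean of $\ln(\lambda_+U+\lambda_-V)$ equals
$\theta^{-1}\ln(\lambda_+^\theta W_++\lambda_-^\theta W_-)$ up to a
constant. Applying $\partial_{\lambda_+}+\partial_{\lambda_-}$ to this
identity shows that the logarithmic average of (\ref{double}) is
$\langle[\lambda_+A+\lambda_-(1-A)]^{-1}\rangle$, with $A=U/(U+V)$. For
$\lambda_-=\lambda$ and $\lambda_+=\lambda+\mu$, this says that the
averages of the functions $t\mapsto E\exp(-\mu\eps T^+_{t/\eps})$ converge
to $\langle\e^{-\mu tA}\rangle$ in Laplace transform. These functions are
monotonic, so the averages also converge at $t=1$. The averaged law of
$T_t^+/t$ therefore tends to that of $A$, which is the second form of
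(\ref{averages}).

If (\ref{criterion}) holds with the bar replaced by
$\lim_{\eps\to0}\langle\cdots\rangle$, the same two arguments give
$\langle\rho_k\rangle\to\phi$ and the first form of (\ref{averages}).

We turn to persistence. As in Ref.~\cite{bbdg},
$R_k\equiv R(2k,x)=R(2k+1,x)$ is the probability that $N>k$, where $N$ is
the first index at which the random walk $(1-x)U_k-(1+x)V_k$ is negative.
For an arbitrary step distribution, the Sparre Andersen theorem
(Ref.~\cite{feller}, Sec.~XII.7) reads
\begin{equation}
1-E\,z^N=(1-z)\sum_{k\ge0}z^kR_k
=\exp\Big(-\sum_{k\ge1}\frac{z^k\rho_k}{k}\Big).
\label{sa}
\end{equation}
For $z=\e^{-\lambda}$, the last sum differs from
$\sum_{k\le1/\lambda}\rho_k/k$ by a bounded amount. Hence
$1-E\,\e^{-\lambda N}=\lambda^{\phi+o(1)}$.

The time $T$ at which $M_t$ first drops below $x$ lies in the $N$th
negative interval. Since $M_T=x$, we have exactly $T=2U_N/(1+x)$. Weight
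each positive interval $\tau$ by $\e^{-\lambda\tau}/\hat p_+(\lambda)$,
and apply (\ref{sa}) to the weighted walk with $z=\hat p_+(\lambda)$.
This gives
\begin{equation}
-\ln(1-E\,\e^{-\lambda U_N})=\sum_{k\ge1}
\frac{E[\e^{-\lambda U_k};V_k>\omega U_k]}{k}.
\label{baxter}
\end{equation}
Fix a small $\eta>0$. By (\ref{criterion}), for large $\Lambda$ each of
the windows $[(1-\eta)\Lambda,\Lambda]$ and $[\Lambda,(1+\eta)\Lambda]$
contains an $\ell$ at which $g_+(\e^{-\ell})$ lies in a fixed compact
subset of $(0,\infty)$. As $\hat p_+$ is monotonic and $\eta$ is
arbitrary, $1-\hat p_+(\lambda)=\lambda^{\theta+o(1)}$.

Now split the sum in (\ref{baxter}) into three parts. For
$k\le\lambda^{-\theta+\eta}$, each term differs from $\rho_k/k$ by at most
$1-\hat p_+(\lambda)$, so the total error tends to zero. The terms with
$k>\lambda^{-\theta-\eta}$ add up to at most
$\lambda^{\theta+\eta}/[1-\hat p_+(\lambda)]$, which also tends to zero.
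The remaining terms contribute at most $2\eta\ln(1/\lambda)+O(1)$. With
(\ref{logspitzer}) we obtain
$1-E\,\e^{-\lambda T}=\lambda^{\theta\phi+o(1)}$.

Finally, for any positive variable $T$ and $0<a<1$, the estimate
$1-E\,\e^{-\lambda T}=\lambda^{a+o(1)}$ implies
$P(T\ge t)=t^{-a+o(1)}$. The upper bound follows by taking $\lambda=1/t$.
For the lower bound, write
\[
1-E\,\e^{-\lambda T}\le\lambda\int_0^t\d t'\,P(T\ge t')+P(T\ge t),
\]
and take $\lambda=t^{-1-\eta}$. The integral term is then at most
$t^{-a-\eta+o(1)}$, which is negligible compared with the left-hand side,
$t^{-a-a\eta+o(1)}$. Applying this to $N$ and to $T$ proves (\ref{decay})
and (\ref{relation}).

The second part of the proof consists in establishing (\ref{criterion})
for the chain and finding the law of $W_\pm$. The tool is the continued
fraction familiar from disordered chains \cite{dyson,abso}. In a fixed
sample the intervals are independent, by the Markov property. For
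$s\le1$ put
\[
\eps_1=s^{1-\theta},\quad\eps_2=s^\theta,\quad
L=\eps_1^{-\alpha}=\eps_2^{-\beta}=s^{-\alpha\beta/\delta}.
\]
Write the Laplace transform of the passage time from $i$ to $i-1$ as
$1/(1+\eps_2r_{i-1}w_i)$. Conditioning on the first hop gives
\begin{equation}
w_i=\eps_1m_i+y_i,\qquad 1/y_i=\eps_2r_i+1/w_{i+1},
\label{riccati}
\end{equation}
and $g_+=r_0w_1/(1+\eps_2r_0w_1)$. The same holds for $g_-$, with an
independent copy of $w_1$ built on the left half of the chain. We
condition on $r_0$. It multiplies $W_+$ and $W_-$ by the same factor, and
so drops out of (\ref{mixture}).

Let $a_j=\eps_1(m_1+\dots+m_j)$ and $b_j=\eps_2(r_1+\dots+r_j)$. The
recursion (\ref{riccati}) alternates the increasing maps $w\mapsto w+a$
and $w\mapsto w/(1+bw)$. Applying the first one last gives the larger
result, so that
\begin{equation}
\frac1{b_j+1/(a_j+w_{j+1})}\le w_1\le a_j+\frac1{b_j+1/w_{j+1}}.
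\label{bracket}
\end{equation}
In particular $w_1\le a_j+1/b_j$. Letting $s\to0$ and then $j\to\infty$
shows that $\hat p_\pm(0)=1$, so the intervals are finite.

Moreover, $w_1$ is a M\"obius function of $w_{j+1}$. Its matrix has
nonnegative entries and unit determinant, and its off-diagonal entries
are at least $a_j$ and $b_j$. Therefore
\begin{equation}
\text{$\ln w_1$ varies by at most $1/(a_jb_j)$}
\label{forget}
\end{equation}
when $w_{j+1}$ runs over $(0,\infty)$.

Below, $c$ and $C$ denote positive constants. By (\ref{tails}),
$1-\langle\e^{-\lambda m}\rangle\le C\lambda^\alpha$ for all $\lambda$,
and $\langle\e^{-\lambda m}\rangle\le\exp(-c\lambda^\alpha)$ for
$\lambda\le1$. Taking $\lambda=\eps_1/v$ gives
\begin{equation}
\begin{split}
\langle\min(1,a_j/v)\rangle&\le C\,(j/L)\,v^{-\alpha},\\
\Prob(a_j<v)&\le\e^{1-c(j/L)v^{-\alpha}}\quad(v\ge\eps_1).
\end{split}
\label{sums}
\end{equation}
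The same bounds hold for $b_j$, with $\beta$ and $\eps_2$. If $w_1>v$,
then $a_j>v/2$ or $b_j<2/v$. Choosing
$j=\lceil CLv^{-\beta}\ln v\rceil$ with $C$ large, we find
\begin{equation}
\Prob(w_1>v)\le Cv^{-\delta}\ln v\qquad(2\le v\le1/\eps_2).
\label{wtail}
\end{equation}
The variables $1/y_i$ obey the recursion of the $w_i$ with traps and
barriers exchanged. Hence (\ref{wtail}) also holds for $1/y_1$, in the
range $2\le v\le1/\eps_1$.

Since $y_1\le w_1$ and $w_1-y_1\to0$ in probability as $s\to0$, both
variables are tight in $(0,\infty)$ and have the same limit points. For
any limit point $W$, the function $\cM(z)=\langle W^z\rangle$ is analytic
for $|{\rm Re}\,z|<\delta$, and bounded in closed substrips.

We determine $\cM$ from a difference equation, a device used for related
Riccati variables in Ref.~\cite{ctt}. Let $z\ne0$ be imaginary, and define
\begin{align*}
K_1(y)&=L\,\langle(y+\eps_1m)^z-y^z\rangle_m,\\
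K_2(w)&=L\,\langle(1/w+\eps_2r)^{-z}-w^z\rangle_r .
\end{align*}
Because $w_1$ and $w_2$ have the same law, (\ref{riccati}) gives
$\langle K_1(y_1)\rangle+\langle K_2(w_2)\rangle=0$. The representation
\[
(y+a)^z-y^z=\frac{-1}{\Gamma(-z)}\int_0^\infty
\frac{\d\lambda}{\lambda^{1+z}}\,\e^{-\lambda y}(1-\e^{-\lambda a})
\]
and (\ref{tails}) show that, locally uniformly as $s\to0$,
\[
K_1\to-c_1\frac{\Gamma(\alpha-z)}{\Gamma(-z)}\,y^{z-\alpha},\quad
K_2\to-c_2\frac{\Gamma(\beta+z)}{\Gamma(z)}\,w^{z+\beta}.
\]
We also have $|K_1|\le C\min(L,y^{-\alpha})$ and
$|K_2|\le C\min(L,w^\beta)$. These bounds are uniformly integrable by
(\ref{wtail}), since $\delta$ exceeds both $\alpha$ and $\beta$. We may
thus pass to the limit, and obtain
\begin{equation}
\cM(z+\beta)=\frac{c_1\Gamma(\alpha-z)\Gamma(1+z)}
{c_2\Gamma(1-z)\Gamma(\beta+z)}\,\cM(z-\alpha).
\label{difference}
\end{equation}

A solution without zeros in $|{\rm Re}\,z|<\delta$ is
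\begin{align}
\ln\cM_0(z)=\kappa z+\int_0^\infty\frac{\d u}{u}
\big[&(\e^{zu}-1-zu)\,\nu_\beta\nonumber\\
+{}&(\e^{-zu}-1+zu)\,\nu_\alpha\big].
\label{mellin}
\end{align}
Indeed, the derivative of $\ln\cM_0(z+\beta)-\ln\cM_0(z-\alpha)$ is
\[
\int_0^\infty\d u\,
\frac{\e^{zu}(\e^{-\alpha u}-\e^{-u})+\e^{-zu}(\e^{-\beta u}-\e^{-u})}
{1-\e^{-u}} .
\]
By Gauss's integral for the digamma function, this is the logarithmic
derivative of the prefactor in (\ref{difference}). The real constant
$\kappa$ is then fixed by (\ref{difference}) at $z=0$.

The ratio $\cM/\cM_0$ extends to an entire function of period $\delta$.
As $u\to0$ we have $u(\nu_\alpha+\nu_\beta)\to(2-\delta)/\delta$. Hence,
uniformly for $-\alpha\le{\rm Re}\,z\le\beta$,
\[
-\ln|\cM_0(z)|=\Big[\frac{\pi(2-\delta)}{2\delta}+o(1)\Big]|{\rm Im}\,z|
\]
at large $|{\rm Im}\,z|$. The ratio therefore grows more slowly than its
first Fourier harmonic, $\e^{2\pi|{\rm Im}\,z|/\delta}$, and is constant.
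So $\cM=\cM_0$, and $w_1$ converges in law to $W$. For $\alpha=1$ this
limit law goes back to Refs.~\cite{bsw,abso}.

The two halves of the chain are independent. It follows that
$(g_+(\lambda_+\eps),g_-(\lambda_-\eps))$ converges in law to $r_0$ times
a pair of independent copies of $W$, \emph{whatever the values of}
$\lambda_\pm$. This is the disorder-averaged form of (\ref{criterion}).

To obtain (\ref{criterion}) in a single sample, we show that distant
scales decorrelate, as in proofs of the almost sure central limit theorem
\cite{asclt}. Let $F$ be Lipschitz on $[0,\infty]^2$ for the distance
$d(w,w')=|w/(1+w)-w'/(1+w')|$ in each argument. Let $F_\ell$ be its value
on the right and left variables $w_1$, taken at
$s=\lambda_\pm\e^{-\ell}$. For $\ell<\ell'$ denote the corresponding
lengths by $L<L'$; the factors $\lambda_\pm$ only affect constants. Put
$j=\lceil\sqrt{LL'}\,\rceil$.

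At scale $\ell'$, (\ref{bracket}) gives $d(w_1,w_{j+1})\le a_j+b_j$. By
(\ref{sums}), $F_{\ell'}$ is thus a function of the disorder beyond the
first $j$ sites and bonds of each half, up to a mean error $Cj/L'$. At
scale $\ell$ we use (\ref{forget}), and (\ref{sums}) with
$v=\sqrt{j/L}$. They show that $F_\ell$ is a function of these first $j$
sites and bonds, up to a mean error $CL/j$. Consequently
\[
|{\rm Cov}(F_\ell,F_{\ell'})|\le C\sqrt{L/L'}
=C\,\e^{-\alpha\beta(\ell'-\ell)/(2\delta)} .
\]
The variance of $\Lambda^{-1}\int_0^\Lambda\d\ell\,F_\ell$ is then
$O(1/\Lambda)$. By the Borel--Cantelli lemma this average converges
almost surely to the limit of $\langle F_\ell\rangle$ along
$\Lambda=1,4,9,\dots$, and hence along all $\Lambda$, since $F$ is
bounded. A countable dense family of functions $F$ suffices, and
$g_+-r_0w_1\to0$ uniformly for bounded $w_1$, and likewise for $g_-$.
This proves (\ref{criterion}) for almost every sample.

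It remains to evaluate (\ref{mixture}). A L\'evy variable with Laplace
transform $\exp(-\lambda^\theta)$ has a moment of order $i\theta q$ equal
to $\Gamma(1-iq)/\Gamma(1-i\theta q)$. Thus
\[
\langle(V/U)^{i\theta q}\rangle
=\left|\frac{\Gamma(1+iq)}{\Gamma(1+i\theta q)}\,\cM(iq)\right|^2=\chi(q),
\]
and Fourier inversion gives (\ref{general}). When $\alpha$ or $\beta$
equals 1, we have
\[
\nu_\alpha+\nu_\beta=\frac{\e^{-\delta u}+\e^{-u}}{1-\e^{-\delta u}}
-\frac{\e^{-u}}{1-\e^{-u}},
\]
and Malmst\'en's integral for $\ln\Gamma$ yields
\[
\chi(q)=\left|\frac{\Gamma(1+iq/\delta)\,\Gamma((1+iq)/\delta)}
{\Gamma(1+i\theta q)\,\Gamma(1/\delta)}\right|^2 .
\]
For $\alpha=1$ we have $\theta=1/\delta$, so
$\chi(q)=|\Gamma(\theta+i\theta q)/\Gamma(\theta)|^2$. Then $V/U$ is a
ratio of two independent gamma variables of index $\theta$, which gives
(\ref{barriers}). For $\beta=1$ we have $\theta=\alpha/\delta$. Then $V/U$
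is distributed as $[B/(1-B)]^{1/\alpha}$ times a ratio of two independent
L\'evy variables of index $\alpha$. Lamperti's formula for this ratio
\cite{lamperti,bbdg} gives (\ref{traps}). This completes the proof of
(\ref{decay})--(\ref{traps}).

We now discuss the fluctuations hidden in the $o(1)$ of (\ref{decay}),
and their effect on the disorder average.

First, unless $\alpha=\beta=1$, no sample outside a null set behaves like
a L\'evy model. The expression (\ref{mellin}) then diverges at $z=\delta$
or at $z=-\delta$, so $\ln W$ is unbounded. By (\ref{criterion}), the
transform (\ref{double}) has no limit for $\lambda_+\ne\lambda_-$, and
$M_t$ has no limit law. Furthermore, $V_k>\omega U_k$ requires $U_k<1/s$
or $V_k>\omega/s$, so that for any $s$
\begin{equation}
\rho_k\le\e^{1-ks^\theta g_+(s)}+\frac{ks^\theta g_-(s)}{1-\e^{-\omega}}.
\label{small}
\end{equation}
Given any $D$, there is a constant $a$ such that $aW_+>D$ and $aW_-<1/D$
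hold together with positive probability. By (\ref{criterion}) the same
inequalities hold for $g_\pm(s)$ at arbitrarily small $s$. Taking
$a\le ks^\theta\le2a$ in (\ref{small}) shows that $\liminf\rho_k=0$, and
by symmetry $\limsup\rho_k=1$. Regular variation of $R(n,x)$ would force
$\rho_k$ to converge \cite{doney}. The $o(1)$ in (\ref{decay}) therefore
cannot be replaced by an amplitude, even a slowly varying one, and the
theorems of Ref.~\cite{bbt} do not apply.

Second, consider the trap model ($r_i=1$, $\alpha<1$) averaged over the
disorder. Its intervals are identically distributed and correlated. Their
tail index is still $\theta$, because (\ref{wtail}) with $\beta=1$ gives
$1-\langle\hat p_\pm(s)\rangle\simeq\langle W\rangle s^\theta$. The limit
law of its magnetization is $P(x)$. The relation (\ref{relation})
nevertheless fails at every level: for each $-1<x<1$ there is a
$\gamma>0$ such that, for large $n$ and $t$,
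\begin{equation}
\langle R(n,x)\rangle\ge n^{-\phi(x)+\gamma},\quad
\langle R(t,x)\rangle\ge t^{-\theta(x)+\gamma}.
\label{annealed}
\end{equation}

To see this, note that the sequence of visited sites does not depend on
the $m_i$, and that each waiting time is proportional to the local $m_i$.
Hence $1-\rho_k$ and $R_k$ increase with the $m_i$ on the right, and
decrease with those on the left. Harris's inequality \cite{harris} states
that bounded functions of independent variables, monotonic in the same
direction in each variable, are positively correlated. With
$Y_j=\sum_{2^j\le k<2^{j+1}}\rho_k/k\in[0,1]$, it gives
\[
\big\langle\e^{-\sum_jY_j}\big\rangle\ge\prod_j\langle\e^{-Y_j}\rangle
\ge\prod_j\e^{-\langle Y_j\rangle}
\Big(1+\frac{{\rm Var}\,Y_j}{2\e}\Big).
\]
Here $\langle Y_j\rangle\to\phi\ln2$. On the other hand, take
$2^js^\theta=a$ in (\ref{small}), with $D$ large. This shows that
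$Y_j\le\phi/4$ with a probability bounded away from zero as $j\to\infty$.
Thus ${\rm Var}\,Y_j\ge c$ for large $j$. For $z=1-1/n$, the average of
(\ref{sa}) is therefore at least $c\,n^{-\phi+\gamma'}$, for some
$\gamma'>0$.

Differentiating (\ref{sa}) gives
$nR_n=\sum_{k=1}^n(1-\rho_k)R_{n-k}$. We have
$\inf_k\langle1-\rho_k\rangle>0$, since these numbers are positive and
tend to $P(x)$. Harris's inequality and the monotonicity of $R_k$ in $k$
then yield
\[
\langle R_n\rangle\ge\frac cn\sum_{k<n}\langle R_k\rangle
\ge c'(1-z)\sum_{k\ge0}z^k\langle R_k\rangle ,
\]
which proves the first bound in (\ref{annealed}). For the second, use
$R(t,x)\ge P(N>n,\,U_n\ge t)$. Harris's inequality, applied to the
intervals and then to the $m_i$, gives
$\langle R(t,x)\rangle\ge\langle R_n\rangle\langle P(U_n\ge t)\rangle$.
For $n=\lceil t^\theta\rceil$ the last factor has a positive limit, and
(\ref{annealed}) follows. The average is thus dominated by rare samples.

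Third, the exponent $\theta$ does not determine the family $\theta(x)$.
For $\alpha=\beta=1$, Eq.~(\ref{barriers}) is the arcsine result of
Ref.~\cite{bbdg} at $\theta=1/2$, but the two models separate as
$\theta$ grows. The slope $\phi'(0)$ equals $\pi^{-1}\tan(\pi\theta/2)$
for L\'evy intervals, and $\Gamma(\theta+\frac12)/[\sqrt\pi\,
\Gamma(\theta)]$ for barriers. As $\theta\to1$, the function $\phi(x)$
becomes a step in the first case, and the straight line $(1+x)/2$ in the
second.

Finally, the criterion (\ref{criterion}) is not tied to the chain. It
requires only that the joint statistics of $g_+$ and $g_-$ be insensitive
to the ratio of the two scales at which they are probed. This suggests
that (\ref{relation}) should hold whenever two independent, statistically
self-similar media are joined by a single bond. The value of the exponent
of $\langle R(t,x)\rangle$, for which (\ref{annealed}) is only a bound,
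remains an open problem.

\begin{thebibliography}{99}
\bibitem{dbg} B. Derrida, A. J. Bray, and C. Godr\`eche, J. Phys. A
{\bf 27}, L357 (1994).
\bibitem{review} A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys.
{\bf 62}, 225 (2013).
\bibitem{dg} I. Dornic and C. Godr\`eche, J. Phys. A {\bf 31}, 5413
(1998).
\bibitem{bbdg} A. Baldassarri, J.-P. Bouchaud, I. Dornic, and
C. Godr\`eche, Phys. Rev. E {\bf 59}, R20 (1999).
\bibitem{ik} Y. Isozaki and S. Kotani, in {\it S\'eminaire de
Probabilit\'es XXXIV}, Lecture Notes in Math. {\bf 1729}, 374 (2000).
\bibitem{profeta} C. Profeta, J. Theor. Probab. {\bf 34}, 363 (2021).
\bibitem{bbt} Q. Berger, L. B\'ethencourt, and C. Tardif,
arXiv:2304.09034.
\bibitem{mc} S. N. Majumdar and A. Comtet, Phys. Rev. Lett. {\bf 89},
060601 (2002).
\bibitem{bb} S. Burov and E. Barkai, Phys. Rev. Lett. {\bf 98}, 250601
(2007).
\bibitem{devulder} A. Devulder, arXiv:1402.2267.
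\bibitem{trap} J.-P. Bouchaud, J. Phys. I (France) {\bf 2}, 1705 (1992).
\bibitem{fin} L. R. G. Fontes, M. Isopi, and C. M. Newman, Ann. Probab.
{\bf 30}, 579 (2002).
\bibitem{abso} S. Alexander, J. Bernasconi, W. R. Schneider, and
R. Orbach, Rev. Mod. Phys. {\bf 53}, 175 (1981).
\bibitem{kk} K. Kawazu and H. Kesten, J. Stat. Phys. {\bf 37}, 561
(1984). For the spectrum of such chains see M. Bernard and C. Texier,
arXiv:2506.18693.
\bibitem{lamperti} J. Lamperti, Trans. Am. Math. Soc. {\bf 88}, 380
(1958).
\bibitem{gl} C. Godr\`eche and J. M. Luck, J. Stat. Phys. {\bf 104}, 489
(2001).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory
and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).
\bibitem{dyson} F. J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).
\bibitem{ctt} A. Comtet, C. Texier, and Y. Tourigny, J. Stat. Phys.
{\bf 145}, 1291 (2011).
\bibitem{bsw} J. Bernasconi, W. R. Schneider, and W. Wyss, Z. Phys. B
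{\bf 37}, 175 (1980).
\bibitem{asclt} G. A. Brosamler, Math. Proc. Cambridge Philos. Soc.
{\bf 104}, 561 (1988); M. T. Lacey and W. Philipp, Stat. Probab. Lett.
{\bf 9}, 201 (1990).
\bibitem{doney} $P(N>n)$ is regularly varying with index $-\phi$,
$0<\phi<1$, if and only if $\rho_k\to\phi$: B. A. Rogozin, Theory Probab.
Appl. {\bf 16}, 575 (1971); R. A. Doney, Probab. Theory Relat. Fields
{\bf 101}, 577 (1995).
\bibitem{harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13
(1960); J. D. Esary, F. Proschan, and D. W. Walkup, Ann. Math. Stat.
{\bf 38}, 1466 (1967).
\end{thebibliography}

\end{document}
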